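# Lifting the Zariski decomposition: a short proof of the Egbert–Hacon theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egbert and Hacon proved three statements about a log smooth family of klt surface pairs over a discrete valuation ring: the Kodaira dimension is constant, the sufficiently divisible plurigenera are constant outside one exceptional case, and the minimal model program with scaling can be run. We give a short proof of all three. The new step is a pigeonhole argument showing that the negative part of an adjoint divisor on the special fibre lifts to the family. The invariance statements follow with no birational modification of the family. The same lifting shows that the minimal model program has no flips.

## 1. Introduction

Let $R$ be a discrete valuation ring (DVR) with fraction field $K$ and residue field $k$ of characteristic $p>0$. Let $X$ be smooth and projective over $R$, with geometrically connected fibres of dimension two. (If the fibres are only connected, replace $R$ by $H^0(X,\mathcal O_X)$.) Let $B\ge 0$ be a $\mathbb Q$-divisor whose components are smooth over $R$, and assume that the coefficients of $B_k$ are less than $1$. Every klt pair that is log smooth over $R$ satisfies these conditions. Put $D=K_X+B$.

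**Theorem.**

1. *We have $\kappa(D_k)=\kappa(D_K)$.*
2. *Suppose that $\kappa(D_k)\neq1$, or that $\kappa(D_k)=1$ and $B_k$ is big over $\operatorname{Proj}\bigoplus_m H^0(mD_k)$. Then there is $m_0>0$ such that $h^0(mD_k)=h^0(mD_K)$ for all $m\in m_0\mathbb N$.*
3. *The $D$-minimal model program (MMP) over $R$ can be run with any choice of negative extremal rays. Every birational step is a divisorial contraction, and the program ends with a minimal model or a Mori fibre space. It can be run with scaling of any ample $\mathbb Q$-divisor $H$, and it then produces a minimal model of $D+\tau H$, where $\tau=\inf\{t\in\mathbb Q_{\ge0}:\kappa(D_k+tH_k)\ge0\}$.*

### Previous results

Katsura and Ueno [KU] proved (1) for $B=0$. For log smooth pairs and perfect $k$, parts (1), (2) and the MMP with scaling form the main theorem of Egbert and Hacon [EH, Theorems 1.1 and 3.1, Corollary 3.5]. Their MMP allows flips and an extension of $R$, and it takes $H$ general. Brivio [Br] showed that (2) can fail in the excluded case.

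The proof in [EH] passes to a terminal model of the pair, lowers its boundary, and compares the two minimal models. It then contracts $(-1)$-curves in the family using [KU], and applies Tanaka's vanishing theorems [T2]. The MMP is deduced afterwards, from finite generation of multigraded adjoint rings and the chamber decompositions of [CL] and [HM].

For $p>5$ and excellent $R$, Bernasconi, Brivio and Stigant [BBS] extended the invariance of plurigenera to certain singular families and to imperfect $k$. They use abundance for arithmetic threefolds and the threefold MMP of [B+]. See also [TY] for the semistable MMP in all residue characteristics.

### What is new

The contribution is the proof. It rests on one statement, Proposition 3: *the Zariski decomposition of an adjoint divisor lifts from the special fibre.* Individual components of the negative part need not lift. Lemma 1 regroups them into divisors that do.

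This removes the terminal model, the Katsura–Ueno contraction theorem, the vanishing theorems of [T2], the adjoint rings, the chamber decompositions and the flips. Beyond textbook material we use only abundance and, for (3), the cone theorem. Both concern a single surface over an algebraically closed field, and both are also inputs to [EH].

The statement is also somewhat stronger than that of [EH]. It needs no normal crossings, no perfectness of $k$, no generality of $H$ and no extension of $R$, and it asserts that flips do not occur.

Several ideas are borrowed. Removing the common part of the boundary and the negative part is used in [EH], following Hacon, McKernan and Xu. Building a cycle one curve at a time, and lifting non-reduced cycles, appear in Laufer's work [L1, L2]. The iteration with bounded error in Lemma 1 was suggested by Siu's induction [Si]. Lemma 2 is a variant of the known relative vanishing theorem for surfaces [K2, Theorem 10.4], and we include its proof. To my knowledge, Lemma 1 is new.

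## 2. Standard facts

In (Z) and (A), $S$ is a smooth projective surface over an algebraically closed field of any characteristic.

**(Z) Zariski decomposition** [F1]. A pseudo-effective $\mathbb Q$-divisor $L$ on $S$ is uniquely a sum $P+N$ of $\mathbb Q$-divisors such that $P$ is nef, $N\ge0$ has negative definite (possibly empty) support, and $P\cdot N=0$. Moreover $h^0(mL)=h^0(mP)$ for sufficiently divisible $m$.

**(A) Abundance** ([F2]; see also [T1, Theorems 1.1 and 1.2]). If a $\mathbb Q$-divisor $\Delta$ has coefficients in $[0,1]$ and $K_S+\Delta$ is pseudo-effective, then its positive part $P$ is semiample. No condition on the singularities of $\Delta$ is needed.

The same holds for $K_S+\Delta+M$ with $M$ semiample. Indeed, take $n$ general members of a base point free system $|rM|$ and replace $M$ by $1/(rn)$ times their sum. For large $n$, the coefficients of $\Delta+M$ are then at most $1$.

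**(C) Cone theorem** [T1, Theorem 3.13]. Let $T$ be a normal projective surface over $\bar k$. Let $\Delta\ge0$ be such that $K_T+\Delta$ is $\mathbb Q$-Cartier, and let $A$ be an ample $\mathbb Q$-divisor. Then $\overline{NE}(T)$ is the sum of $\overline{NE}(T)_{K_T+\Delta+A\ge0}$ and finitely many rays spanned by curves.

Call an effective integral divisor $Z$ on a smooth projective surface **unobstructed** if $H^1(\mathcal O_Z(Z))=0$. We allow $Z=0$.

**(H) Lifting divisors** [K1, §I.2]. If $R$ is complete and $k=\bar k$, then every unobstructed divisor $Z$ on $X_k$ is the special fibre of an effective divisor on $X$ that is flat over $R$. Indeed, the obstructions to extending $Z$ from $R/\mathfrak m^n$ to $R/\mathfrak m^{n+1}$ lie in $H^1(\mathcal O_Z(Z))$, so we obtain an $R$-point of the Hilbert scheme.

**(S) Lifting sections.** Let $L$ be a line bundle on $X$ with $H^1(X_k,L_k)=0$. Then $H^1(X,L)=0$ by Nakayama's lemma. Hence $H^0(X,L)\to H^0(X_k,L_k)$ is surjective and $h^0(L_k)=h^0(L_K)$.

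The special fibre is a principal prime divisor, so we drop it from all divisors on $X$. They then restrict to both fibres, with the same intersection numbers. A divisor that is nef (or ample) on the special fibre is nef (or ample) on the generic fibre too.

## 3. Two lemmas on a surface

Let $S$ be a smooth projective surface over an algebraically closed field.

**Lemma 1.** *Let $N\ge0$ be a $\mathbb Q$-divisor with negative definite support $C_1\cup\dots\cup C_s$. Suppose that $K_S\cdot C_i\le N\cdot C_i$ for all $i$. Then a positive multiple of $N$ is a sum of unobstructed divisors.*

*Proof.* First, if $Z$ is unobstructed and $C$ is a curve with $Z\cdot C>K_S\cdot C$, then $Z+C$ is unobstructed. This follows from the sequence
$$0\to\mathcal O_Z(Z)\to\mathcal O_{Z+C}(Z+C)\to\mathcal O_C(Z+C)\to0,$$
because $H^1(\mathcal O_C(Z+C))$ is dual to $H^0(\mathcal O_C(K_S-Z))=0$.

Choose an integer $r>0$ with $rN$ integral, and set
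$$\mathcal F=\Big\{F=\sum f_iC_i\ :\ f_i\in\tfrac1r\mathbb Z_{\ge0}\ \text{ and }\ F\cdot C_i\ge C_i^2\ \text{ for all }i\Big\}.$$
This set contains $0$. Its elements satisfy $-F^2\le\sum f_i(-C_i^2)$. The left side is a positive definite quadratic form in the $f_i$ and the right side is linear, so $\mathcal F$ is finite.

Given $F\in\mathcal F$, choose a maximal unobstructed divisor $Z\le F+N$ and put $F'=F+N-Z\ge0$. We claim that $F'\in\mathcal F$. Otherwise $F'\cdot C_i<C_i^2$ for some $i$. Since distinct curves meet non-negatively, the coefficient of $C_i$ in $F'$ then exceeds $1$, so $Z+C_i\le F+N$. Moreover
$$Z\cdot C_i=N\cdot C_i+F\cdot C_i-F'\cdot C_i>N\cdot C_i\ge K_S\cdot C_i .$$
Thus $Z+C_i$ is unobstructed, contradicting maximality.

Now iterate $F\mapsto F'$. Since $\mathcal F$ is finite, some element recurs after $n>0$ steps. Summing over these steps gives $nN=Z_1+\dots+Z_n$. ∎

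For example, take a surface with nef canonical class, blow up a point, and then blow up a point of the exceptional curve. The negative part of $K_S$ is $C_1+2C_2$, where $C_1^2=-2$ and $C_2^2=-1$. The curve $C_1$ need not lift to a deformation, but $C_1+C_2$ and $C_2$ do.

**Lemma 2.** *Let $\Delta$ and $M$ be $\mathbb Q$-divisors, where $\Delta$ has coefficients in $[0,1)$ and $M$ is nef. Let $K_S+\Delta+M=P+N$ be a Zariski decomposition with $P$ semiample. If $P^2>0$ or $(\Delta+M)\cdot P>0$, then $H^1(S,mP)=0$ for sufficiently divisible $m$.*

*Proof.* Put $Z=\lceil N-\Delta\rceil$ and $\Gamma=Z-N+\Delta$. Then $Z\ge0$ is supported on $N$, the coefficients of $\Gamma$ lie in $[0,1)$, and $K_S-Z=P-M-\Gamma$.

We first show that $H^1(\mathcal O_F(Z))=0$ for every integral divisor $F>0$ with $P\cdot F=0$. Write $F-\Gamma=G-G'$, where $G,G'\ge0$ have no common component. Then $G$ has the same support as $F$, and
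$$(K_S+F-Z)\cdot G=G^2-(G'+M)\cdot G\le G^2 .$$
By the Hodge index theorem, $G^2<0$ unless $P^2=0$ and $G\equiv cP$ with $c>0$. In that case the left side equals $cK_S\cdot P=-c(\Delta+M)\cdot P<0$. So in either case some component $C$ of $F$ satisfies $(K_S+F-Z)\cdot C<0$. In the sequence
$$0\to\mathcal O_C(Z-F+C)\to\mathcal O_F(Z)\to\mathcal O_{F-C}(Z)\to0,$$
the first term has no $H^1$, by duality. The assertion follows by induction on $F$.

Let $h:S\to V$ be the morphism with connected fibres defined by $P$. Its fibres have dimension at most one. Each thickening of a one-dimensional fibre is a closed subscheme of some $F$ as above. The theorem on formal functions therefore gives $R^1h_*\mathcal O_S(Z)=0$. By Serre vanishing on $V$, we get $H^1(S,mP+Z)=0$ for sufficiently divisible $m$.

It remains to remove $Z$. If $Z\neq0$, negative definiteness gives a component $C$ of $Z$ with $(mP+Z)\cdot C=Z\cdot C<0$. Hence $H^1(S,mP+Z-C)$ injects into $H^1(S,mP+Z)$. Repeating this with $Z-C$ in place of $Z$, we reach $H^1(S,mP)=0$. ∎

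## 4. Invariance of the Kodaira dimension and of plurigenera

There is a local extension of DVRs $R\subset\tilde R$ with $\tilde R$ complete and with residue field $\bar k$ [EGA, $0_{\rm III}$.10.3.1]. This base change preserves our hypotheses and all plurigenera. So in this section we assume that $R$ is complete and $k=\bar k$. Write $S=X_k$ and $\Delta=B_k$.

**Proposition 3.** *Let $M$ be a nef $\mathbb Q$-divisor on $X$ such that $(D+M)_k$ is pseudo-effective. Then there is a decomposition $D+M=\mathcal P+\mathcal N$ on $X$ that restricts to the Zariski decomposition on both $X_k$ and $X_{\bar K}$.*

*Proof.* Let $(D+M)_k=P+N$ be the Zariski decomposition. Let $N_0$ be the coefficientwise minimum of $N$ and $\Delta$, and put $N_1=N-N_0$.

Since $R$ is complete, each component of $B$ has connected special fibre. This fibre is smooth, hence an integral curve. So every component of $\Delta$ lifts to $X$, and therefore $N_0$ lifts.

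A component $C$ of $N_1$ is not a component of $\Delta-N_0$, and $P\cdot C=0$. Hence
$$N_1\cdot C=(K_S+\Delta-N_0+M_k)\cdot C\ge K_S\cdot C .$$
By Lemma 1 and (H), $N_1$ lifts too. Thus $N=\mathcal N_k$ for an effective $\mathbb Q$-divisor $\mathcal N$ on $X$. Put $\mathcal P=D+M-\mathcal N$.

On $X_{\bar K}$, the divisor $\mathcal P$ is nef and $\mathcal P\cdot\mathcal N=0$, because both statements hold on $S$. A nonzero effective divisor supported on $\mathcal N_{\bar K}$ specializes, over a finite extension of $R$, to a nonzero effective divisor supported on $N$. So it has negative square. Finally, $(G_1-G_2)^2\le G_1^2+G_2^2$ for effective divisors $G_1,G_2$ without common components. Hence the support of $\mathcal N_{\bar K}$ is negative definite. ∎

**Proof of (1) and (2).** If $D_k$ is not pseudo-effective, its plurigenera vanish, and so do those of $D_K$ by semicontinuity.

Otherwise apply Proposition 3 with $M=0$. On each geometric fibre, $\mathcal P$ is semiample by (A), and $h^0(mD)=h^0(m\mathcal P)$ for sufficiently divisible $m$ by (Z). Fix an ample divisor $H$ on $X$. On each fibre,
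$$\kappa(D)=\begin{cases}2&\text{if }\mathcal P^2>0,\\ 1&\text{if }\mathcal P^2=0<\mathcal P\cdot H,\\ 0&\text{if }\mathcal P\cdot H=0.\end{cases}$$
These intersection numbers agree on the two fibres, which proves (1).

If $\kappa=0$, then $\mathcal P$ is torsion on both fibres, so both plurigenera equal $1$ for sufficiently divisible $m$. If $\kappa=2$, then $\mathcal P_k^2>0$. If $\kappa=1$, the hypothesis of (2) says that $\Delta$ has positive degree on the fibres of the fibration defined by $\mathcal P_k$, that is, $\Delta\cdot\mathcal P_k>0$. In the last two cases, Lemma 2 and (S) give $h^0(m\mathcal P_k)=h^0(m\mathcal P_K)$ for sufficiently divisible $m$. This proves (2). ∎

## 5. The minimal model program

We return to the original ring $R$ and put $S=X_{\bar k}$ and $\Delta=B_{\bar k}$. The spaces $N^1$, $N_1$ and the cone $\overline{NE}$ are taken over $R$, using curves in the special fibre. Lemma 2 will give the contractions, and Proposition 3 will exclude flips. The rest is the usual formal argument, as in [KM, Chapter 3].

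A **partial model** is a birational morphism $f:X\to Y$ onto a normal, $\mathbb Q$-factorial, projective $R$-scheme such that
$$D=f^*D_Y+E,\qquad D_Y=f_*D,\qquad E\ge0\ \text{ and $f$-exceptional}.$$
The identity is a partial model. We show that the MMP can be continued from any partial model.

Since $X_k$ is irreducible and $Y$ is normal, $f$ is an isomorphism over the generic point of $Y_k$. An exceptional prime divisor has degree zero on the generic fibre against the pullback of an ample divisor of $Y$. The same then holds on the special fibre. So $f$ contracts both fibres of every exceptional divisor, and $E$ has negative definite support on both geometric fibres. This gives:

$(*)$ *If $A$ is ample on $Y$ and $D_Y+A$ is nef on a fibre of $Y$, then $D+f^*A=f^*(D_Y+A)+E$ is the Zariski decomposition on the corresponding geometric fibre of $X$.*

**Step 1: extremal rays.** Let $T$ be the normalization of $(Y_{\bar k})_{\rm red}$, and let $g:S\to T$ be the induced birational morphism. Since $g$ contracts $E|_S$, we have $K_T+g_*\Delta\sim_{\mathbb Q}D_Y|_T$. The cone $\overline{NE}(T)$ maps onto $\overline{NE}(Y)$; its image is closed because an ample divisor on $Y$ cuts out a compact slice of it. So (C) gives, for every ample $\mathbb Q$-divisor $A$ on $Y$,
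$$\overline{NE}(Y)=\overline{NE}(Y)_{D_Y+A\ge0}+\sum_{i=1}^n\mathbb R_{\ge0}[C_i],$$
where the $C_i$ are curves spanning distinct rays.

If $D_Y$ is nef, then $Y$ is a minimal model and we stop. Otherwise let $\rho$ be any $D_Y$-negative extremal ray. If $\rho=\overline{NE}(Y)$, then $Y\to\operatorname{Spec}R$ is a Mori fibre space and we stop.

In the remaining case, choose $A$ with $(D_Y+A)\cdot\rho<0$. Then $\rho$ is one of the rays $\mathbb R_{\ge0}[C_i]$. The other summands form a closed cone $\mathcal C$ that meets $\rho$ only in $0$. Since $\rho$ is extremal, the classes in $\rho^\perp$ that are positive on $\mathcal C\setminus\{0\}$ form a nonempty open subset $U$ of the rational hyperplane $\rho^\perp\subset N^1(Y)$.

**Step 2: contraction.** Let $L$ be any $\mathbb Q$-divisor with class in $U$. It is nef, and it vanishes on $\overline{NE}(Y)$ exactly along $\rho$. After replacing $L$ by a multiple, $A=L-D_Y$ is ample by Kleiman's criterion.

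Put $M=f^*A|_S$ and $P=f^*L|_S$. By $(*)$, $P$ is the positive part of $K_S+\Delta+M$, so it is semiample by (A). Since $M$ is big and $P\not\equiv0$, we have $(\Delta+M)\cdot P>0$. By Lemma 2 and (S), all sections of $mf^*L|_{X_k}$ lift to $X$ for sufficiently divisible $m$. The base locus of $mf^*L$ therefore misses $X_k$, so it is empty.

Thus $L$ is semiample. It defines a morphism $\phi:Y\to Y'$ onto a normal projective $R$-scheme, with $\phi_*\mathcal O_Y=\mathcal O_{Y'}$, which is the contraction of $\rho$. If $\phi$ is not birational, it is a Mori fibre space and we stop.

**Step 3: there are no flips.** Assume that $\phi$ is birational. We claim that $L$ is not ample on $Y_K$.

Otherwise $L_\epsilon=D_Y+(1-\epsilon)A$ is ample on $Y_K$ for a small rational $\epsilon>0$. By $(*)$,
$$D+(1-\epsilon)f^*A=f^*L_\epsilon+E$$
is the Zariski decomposition on $X_{\bar K}$. The left side is big on $X_K$, hence on $S$ by semicontinuity. Apply Proposition 3 over $\tilde R$, with nef part $(1-\epsilon)f^*A$. Uniqueness on the generic fibre gives $\mathcal N=E$, so $f^*L_\epsilon=\mathcal P$ is nef on $S$. This contradicts $L_\epsilon\cdot\rho=-\epsilon A\cdot\rho<0$.

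So $\phi$ contracts a curve of $Y_K$, and the closure $G$ of this curve is an exceptional prime divisor. The cycle $G_k$ is $L$-trivial, so it spans $\rho$. By the Hodge index theorem, $G\cdot G_k=G_K^2<0$. Thus $G\cdot\rho<0$. For any other exceptional prime divisor $G'$, the cycle $G'_k$ would also span $\rho$, whereas $G\cdot G'_k=G_K\cdot G'_K\ge0$. Hence $\phi$ is a divisorial contraction whose only exceptional divisor is $G$.

**Step 4: iteration and termination.** Given a $\mathbb Q$-divisor $W$ on $Y$, choose $c\in\mathbb Q$ with $(W-cG)\cdot\rho=0$. Since $U$ is open in $\rho^\perp$, the divisor $W-cG$ is a difference of two $\mathbb Q$-divisors with classes in $U$. By Step 2 each of these is semiample and contracts the same curves as $L$, so each is a pullback from $Y'$. Hence $\phi_*W$ is $\mathbb Q$-Cartier and $W=\phi^*\phi_*W+cG$.

This shows that $Y'$ is $\mathbb Q$-factorial. For $W=D_Y$ we get $c>0$, so $\phi\circ f$ is again a partial model. Since $\dim N^1(Y')<\dim N^1(Y)$, the program terminates.

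**Step 5: scaling.** Let $H$ be an ample $\mathbb Q$-divisor on $X$. On every partial model, $H_Y=f_*H$ is ample, because $H_Y|_T=g_*(H|_S)$ is ample by the Nakai–Moishezon criterion.

Let $\lambda_Y\ge0$ be minimal such that $D_Y+\lambda_YH_Y$ is nef. If $\lambda_Y>0$, this divisor vanishes on an extremal ray, and that ray is $D_Y$-negative because $H_Y$ is ample. Choosing such a ray at each step is the MMP with scaling of $H$. By Step 4, $D_Y+\lambda_YH_Y$ descends to a nef divisor on the next model, so the numbers $\lambda_Y$ do not increase.

Let $\lambda$ be their final value, and consider the first model on which it is attained. All earlier steps are $(D+\lambda H)$-negative, so this model is a minimal model of $D+\lambda H$. In particular $(D+\lambda H)|_S$ is pseudo-effective, so $\tau\le\lambda$.

If $\lambda>0$, the last model $Y$ is a Mori fibre space. Its surface $T$ is covered by curves on which $D_Y+tH_Y$ is negative for every $t<\lambda$. Since $(D_Y+tH_Y)|_T=g_*\big((D+tH)|_S\big)$, we get $\kappa(D_k+tH_k)=-\infty$ for rational $t<\lambda$. Thus $\lambda=\tau$ in all cases, and (3) is proved. ∎
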